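\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Transformations of Optimal Edge Colorings of\\ Complete Graphs and Dense Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Asratian and Mirumian proved that any two optimal edge colorings of a bipartite graph can be transformed into each other by recoloring three color classes at a time. We prove that a bounded number of color classes also suffices for all complete graphs, and for all regular graphs of even order $n$ and degree at least $(1-\varepsilon)n$, where $\varepsilon>0$ is an absolute constant. No additional color is used, and every intermediate coloring is proper. In particular, any two $1$-factorizations of $K_n$ are connected by steps that each replace a bounded number of $1$-factors. The main tool is a completion theorem: a partial $1$-factorization of such a graph with $m$ uncolored edges can be completed by changing only $O(m)$ color classes.

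\section{Introduction}

Graphs in this paper are finite and simple, while multigraphs may have parallel edges but no loops. A \emph{$d$-edge coloring} of $G$ assigns one of the colors $1,\dots,d$ to every edge. It is \emph{proper} if every color class is a matching, and a proper coloring is \emph{optimal} if $d$ is the chromatic index $\chi'(G)$. A proper $d$-edge coloring of a $d$-regular graph is called a \emph{$1$-factorization}. Two colorings \emph{differ in the color $c$} if their classes of color $c$ are not equal. A \emph{$t$-transformation} replaces a proper $d$-edge coloring by another one that differs from it in at most $t$ colors, and two colorings are \emph{$t$-equivalent} if a sequence of $t$-transformations leads from one to the other. Thus $2$-equivalence is the usual equivalence under interchanges, or Kempe changes.

In 1965 Vizing \cite{Vizing} asked whether interchanges can turn every proper edge coloring into an optimal one. Asratian and Casselgren \cite{AC} proved this for graphs of maximum degree $4$, and Bonamy et al.\ \cite{BDKLN} for triangle-free graphs. Narboni then settled the question for all simple graphs.

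\medskip
\noindent{\bf Theorem A} \cite{Narboni}. Any two proper $(\chi'(G)+1)$-edge colorings of a graph $G$ are $2$-equivalent.
\medskip

So optimal colorings are connected to each other once a spare color is available. Without a spare color, interchanges are not enough. For example, for every prime $p\ge5$ the graph $K_{p+1}$ has a $1$-factorization in which any two classes form a Hamilton cycle, and interchanges can only rename its colors. For bipartite graphs it suffices to allow one more color in each step.

\medskip
\noindent{\bf Theorem B} \cite{AM} (see also \cite{Asratian}). Any two optimal edge colorings of a bipartite graph are $3$-equivalent.
\medskip

Asratian and Casselgren \cite{AC} showed that Theorem B fails for the octahedron, that is, $K_6$ minus a perfect matching. Moreover, toric ideals of matching polytopes have generators of unbounded degree \cite{Toric}, so no fixed $t$ works for all multigraphs. This leads to the following question.

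\begin{problem}\label{prob}
For which classes of non-bipartite graphs is there a constant $t$ such that any two optimal edge colorings of a graph in the class are $t$-equivalent? In particular, is there such a constant for complete graphs?
\end{problem}

Operations on the $1$-factorizations of $K_n$ have been studied both in design theory \cite{KMOW} and in the scheduling of round-robin tournaments \cite{UWJ}. To our knowledge, it was not known that they can all be connected by operations on a bounded number of factors.

The difficulty lies in odd cycles. If a few color classes of a regular bipartite graph are disturbed in such a way that their union remains regular, then K\"onig's theorem repairs them without involving other colors. In $K_n$ the union of the disturbed classes may have no $1$-factorization, and a Vizing fan that repairs it may run through almost all colors. Our first result shows that a few further colors are always enough.

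\begin{theorem}\label{th:repair}
Let $G$ be a $d$-regular graph of even order $n$ with $d\ge0.999n$. Let $f$ be a proper $d$-edge coloring of all but $m$ edges of $G$, where $m\le n/10^4$. Then $G$ has a $1$-factorization that differs from $f$ in at most $200m$ colors.
\end{theorem}

No pseudorandomness of $f$ is assumed. Using Theorem \ref{th:repair} we obtain our main result.

\begin{theorem}\label{th:main}
There are $\varepsilon>0$ and $n_0$ such that the following holds. If $G$ is a $d$-regular graph of even order $n\ge n_0$ with $d\ge(1-\varepsilon)n$, then any two $1$-factorizations of $G$ are $4000$-equivalent. Moreover, $O(n^4)$ transformations suffice.
\end{theorem}

Such graphs have $1$-factorizations \cite{CH}, so the theorem concerns their optimal colorings. If $4000$ is replaced by $\max\{4000,n_0\}$, then the condition $n\ge n_0$ can be dropped. In particular, the second part of Problem \ref{prob} has an affirmative answer.

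\begin{corollary}\label{cor:complete}
For every $n$, any two optimal edge colorings of $K_n$ are $10^5$-equivalent. For $n\ge10^5$ they are $4000$-equivalent.
\end{corollary}

It follows that, for a suitable constant $t$, choosing $t$ colors at random and recoloring their union uniformly at random is an irreducible Markov chain on the $1$-factorizations of $K_n$, $n>t$. Its stationary distribution is uniform.

We have not tried to optimize the constants. The example of $K_{p+1}$ shows that the best constant for complete graphs is at least $3$, and we do not determine it. Nor do our results settle Vizing's question for multigraphs.

Section 2 contains the recoloring lemmas behind Theorem \ref{th:repair}, which is proved in Section 3. In Section 4 we join two $1$-factorizations by a sequence of almost proper colorings and repair each of them separately. The idea of passing through slightly improper objects is taken from the work of Jacobson and Matthews \cite{JM} on Latin squares. We also use ideas from the method of amalgamations \cite{Hilton}, and switching between two vertices as in \cite{KMOW}. The main new ingredient is Lemma \ref{lem:move}.

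\section{Preliminary results}

Let $V$ be a set of $n$ vertices, where $n$ is even. A \emph{system} is a sequence $M=(M_1,\dots,M_d)$ of perfect matchings of the complete graph on $V$, where $d\le n-1$. The matchings need not be disjoint. We call their indices colors, and denote by $M_c(v)$ the vertex matched to $v$ by $M_c$. Let $S(M)$ be the formal sum of all edges of $M_1,\dots,M_d$. The coefficient of an edge in $S(M)$ is its \emph{multiplicity}. If $\alpha\ne\beta$, then $M_\alpha$ and $M_\beta$ together form a family of disjoint even cycles, where a common edge is regarded as a cycle of length two.

Let $x,z,y,r$ be distinct vertices with $xz\in M_\alpha$ and $yr\in M_\beta$. We say that $(x,z;y,r)$ is \emph{blocked in the colors $\alpha,\beta$} if $\alpha\ne\beta$, the two edges lie on the same $(\alpha,\beta)$-colored cycle, and deleting them from this cycle leaves a path from $x$ to $y$ and a path from $z$ to $r$.

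\begin{lemma}\label{lem:two}
Let $x,z,y,r$ be distinct, $xz\in M_\alpha$ and $yr\in M_\beta$. There is a system $M'$, differing from $M$ only in the colors $\alpha,\beta$, with the following properties.
\begin{itemize}
\item[(a)] If $(x,z;y,r)$ is not blocked, then $S(M')=S(M)+xy+zr-xz-yr$.
\item[(b)] If $(x,z;y,r)$ is blocked, then $S(M')=S(M)+xr+yz-xz-yr$, and
$$xr\in M'_\alpha,\qquad yz\in M'_\beta,\qquad M'_\alpha(z)=M_\beta(z),\qquad M'_\beta(x)=M_\beta(x).$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\alpha=\beta$, replace $xz,yr$ by $xy,zr$ in $M_\alpha$. If the two edges lie on different cycles, first interchange the colors on one of these cycles and then do the same. In the remaining case, deleting the two edges from their cycle leaves a path from $x$ to $r$ and a path from $z$ to $y$. Together with $xy$ and $zr$ these paths form a single even cycle, which we color alternately.

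(b) Interchange the colors on the path from $z$ to $r$. Delete $xz$ and $yr$, and add $xr$ with color $\alpha$ and $yz$ with color $\beta$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $x,z,y,r$ be distinct, and let $xz\in M_\alpha$, $yr\in M_\beta$ and $xr\in M_\gamma$, where $\alpha,\beta,\gamma$ are distinct. There is a system $M'$, differing from $M$ only in these three colors, such that one of the following holds:
\begin{itemize}
\item[(I)] $S(M')=S(M)+xy+zr-xz-yr$;
\item[(II)] $S(M')=S(M)$, $xr\in M'_\alpha$, $yr\in M'_\beta$, $xz\in M'_\gamma$, and
$$M'_\alpha(z)=M_\beta(z),\qquad M'_\beta(z)=M_\gamma(z),\qquad M'_\gamma(y)=M_\gamma(y).$$
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:two} to $(x,z;y,r)$ in the colors $\alpha,\beta$. Part (a) gives (I). If part (b) applies, then $yz$ receives the color $\beta$, and we apply Lemma \ref{lem:two} to $(y,z;x,r)$ in the colors $\beta,\gamma$. Now part (a) gives (I), and part (b) gives (II).
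\end{proof}

The next lemma shows that if $xz$ lies in two of the matchings, then the change of $S(M)$ in (I) can be achieved for most vertices $r$ by using a bounded number of colors.

\begin{lemma}\label{lem:move}
Let $M$ be a system and let $x,y,z$ be distinct vertices. Suppose that $xz\in M_\alpha\cap M_{\alpha'}$, where $\alpha\neq\alpha'$, and let $b\notin\{\alpha,\alpha'\}$ be a color. Let $U\subseteq V\setminus\{x,y,z\}$ be a set of at least $n-n/150$ vertices such that $xs$, $ys$ and $zs$ have multiplicity one for every $s\in U$. Then every set $R\subseteq U$ with $|R|\ge n/4$ contains a vertex $r$ for which there is a system $M'$ such that
\begin{itemize}
\item[(i)] $S(M')=S(M)+xy+zr-xz-yr$;
\item[(ii)] $M'$ differs from $M$ in at most $30$ colors, and these include neither $b$ nor the color of $zr$ in $M$.
\end{itemize}
\end{lemma}

\begin{proof}
For an edge $e$ of multiplicity one in $M$, let $f(e)$ be its color in $M$. Call a color $c$ \emph{plain} if $c\ne b$ and $M_c(z)\in U$. Exactly $|U|$ colors match $z$ to a vertex of $U$, so at most $d-|U|+1\le n/150$ colors are not plain. The colors $\alpha,\alpha',b$ are not plain. For $s\in U$ put
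$$X(s)=M_{f(xs)}(z)\quad\text{if $f(xs)$ is plain},\qquad Y(s)=M_{f(ys)}(z)\quad\text{if $f(ys)$ is plain}.$$
Then $X$ and $Y$ are injective partial maps from $U$ to $U$ without fixed points, and each of them is undefined at no more than $n/150$ vertices.

Consider the vertices of $R$ at which both maps are defined, and join two of them if one is the image of the other under $X$ or $Y$. This graph has maximum degree at most $4$, so it has an independent set $R'$ with
$$|R'|\ge\frac15\Big(\frac n4-\frac{2n}{150}\Big)>\frac n{25}+\frac n{150}.$$
By the choice of $R'$,
\begin{equation}\label{eq:indep}
X(r),Y(r)\notin R'\qquad\text{for all } r\in R'.
\end{equation}

A \emph{chain of length $j\ge0$} is a sequence $s_0,\dots,s_j$ of vertices of $U$ such that
\begin{itemize}
\item $s_0\in R'$, and the colors $\beta_i=f(ys_i)$, $0\le i\le j$, are plain;
\item $s_1\in\{X(s_0),Y(s_0)\}$ if $j\ge1$, and $s_{i+1}=Y(s_i)$ for $1\le i<j$;
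\item $\beta_j=f(xr)$ for some $r\in R'$; equivalently, $Y(s_j)\in X(R')$.
\end{itemize}

\begin{claim}\label{cl:chain}
There is a chain of length at most $24$.
\end{claim}

Suppose not. For each $r\in R'$ form the sequence $X(r),Y(X(r)),Y^2(X(r)),\dots$, stopping after $25$ terms or at the first vertex where $Y$ is undefined. Only the first term of such a sequence can belong to $X(R')$, since otherwise we obtain a chain of length at most $24$ starting at $r$. As $Y$ is injective, all terms of all these sequences are therefore distinct. In particular, at most $n/150$ of the sequences have fewer than $25$ terms. Hence $|U|\ge25(|R'|-n/150)>n$, which is impossible. This proves Claim \ref{cl:chain}.

\medskip
Fix a shortest chain $s_0,\dots,s_j$, and let $r\in R'$ satisfy $\beta_j=f(xr)$. Minimality has the following consequences.
\begin{itemize}
\item[(1)] The vertices $s_1,\dots,s_j$ are distinct and lie outside $R'$. Otherwise we could omit a segment of the chain, or start it later. In particular, $\beta_0,\dots,\beta_j$ are distinct, and $f(yr)\notin\{\beta_1,\dots,\beta_j\}$.
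\item[(2)] If $j\ge1$ and $s_0\ne r$, then $f(xs_0)\notin\{f(yr),\beta_1,\dots,\beta_j\}$. Indeed, if $f(xs_0)=f(yr)$, then $r$ alone is a chain. If $f(xs_0)=\beta_i$ with $i<j$, then $s_0,\dots,s_i$ is a chain. Finally, $f(xs_0)\ne f(xr)=\beta_j$.
\end{itemize}
We will prove that one of $r$ and $s_0$ satisfies (i), changing only the colors
$$\alpha,\ \alpha',\ f(yr),\ f(xs_0),\ \beta_0,\dots,\beta_j .$$
There are fewer than $30$ of these, and none of them is $b$. By \eqref{eq:indep} and (1), each of them matches $z$ in $M$ to a vertex outside $R'$. So (ii) will hold for both $r$ and $s_0$.

Apply Lemma \ref{lem:three} to $x,z,y,r$ and the colors $\alpha,f(yr),f(xr)$. If (I) holds, then $r$ is as required. So assume (II), and denote the new system by $N$. Put $s_{j+1}=x$. Then $S(N)=S(M)$, and
\begin{equation}\label{eq:chain}
ys_i\in N_{\beta_i}\quad\text{and}\quad zs_{i+1}\in N_{\beta_i}
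\end{equation}
holds for $i=j$ by (II). It also holds for $1\le i<j$, because by (1) these colors have not been changed.

If $j\ge1$, we next arrange that \eqref{eq:chain} holds for $i=0$ too. Put $\gamma=f(xs_0)$ if $s_0\ne r$, and $\gamma=\alpha$ if $s_0=r$. In both cases $\gamma\notin\{\alpha',\beta_0,\dots,\beta_j\}$ and
$$ys_0\in N_{\beta_0},\qquad xs_0\in N_\gamma,\qquad \{N_{\beta_0}(z),N_\gamma(z)\}=\{X(s_0),Y(s_0)\}.$$
For $s_0\ne r$ this is because, by (2), the colors $\beta_0$ and $\gamma$ have not been changed. For $s_0=r$ it follows from (II). If $N_{\beta_0}(z)=s_1$, there is nothing to do. Otherwise $N_\gamma(z)=s_1$. Since $xz\in N_{\alpha'}$, we may apply Lemma \ref{lem:three} to $N$, the vertices $x,z,y,s_0$ and the colors $\alpha',\beta_0,\gamma$. If (I) holds, then $s_0$ is as required. If (II) holds, then the new matching of color $\beta_0$ contains $ys_0$ and $zs_1$, while the sum and the colors $\beta_1,\dots,\beta_j$ are unchanged.

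We may thus assume that $S(N)=S(M)$ and that \eqref{eq:chain} holds for $0\le i\le j$. For each such $i$, replace $ys_i,zs_{i+1}$ by $ys_{i+1},zs_i$ in $N_{\beta_i}$. This changes the sum by
$$\sum_{i=0}^j(ys_{i+1}-ys_i+zs_i-zs_{i+1})=xy+zs_0-xz-ys_0,$$
so $s_0$ is as required.
\end{proof}

\section{Proof of Theorem \ref{th:repair}}

In this section we use Lemma \ref{lem:move} to move a defect of a coloring to a place where Lemma \ref{lem:two}(a) removes it.

\begin{proof}[{\bf Proof of Theorem \ref{th:repair}}]
We may assume that $m\ge1$, and hence $n\ge10^4$. Every vertex of $G$ is non-adjacent to at most $n/1000$ vertices, itself included.

First we turn the classes of $f$ into perfect matchings of $G$. There are $2m$ pairs consisting of a vertex and a color missing at it. If a class misses the vertices $u$ and $v$, then it contains an edge $st$ with $us,vt\in E(G)$, because $n-2m>2n/1000$. Replace $st$ by $us,vt$ in this class. After $m$ such replacements we have a system of $d$ perfect matchings of $G$.

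Call an edge of $G$ \emph{uncovered} if its multiplicity is zero, and \emph{repeated} if its multiplicity is at least two. At most $2m$ edges are uncovered. We will prove the following claim.

\begin{claim}\label{cl:round}
If a system of $d$ perfect matchings of $G$ has at least one and at most $2m$ uncovered edges, then by changing at most $92$ colors we can obtain such a system with fewer uncovered edges.
\end{claim}

A system without uncovered edges is a $1$-factorization, and $m+92\cdot2m\le200m$. So Claim \ref{cl:round} implies the theorem.

The multiplicities of the $d$ edges at any vertex add up to $d$. Hence a vertex is incident to an uncovered edge if and only if it is incident to a repeated edge. Also, there are at most $2m$ repeated edges, each of multiplicity at most $2m+1$. Let $W$ be the set of ends of the repeated edges. Choose successively
$$\text{a repeated edge } xz,\quad\text{an uncovered edge } zw,\quad\text{a repeated edge } wy,\quad\text{an uncovered edge } xv.$$
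The vertices $x,z,w$ are distinct, so these four edges are distinct.

We proceed in four steps, during which two vertices are added to $W$. At all times $|W|\le4m+2$, and at the start of each of the first three steps every edge of $G$ with an end outside $W$ has multiplicity one. Whenever we apply Lemma \ref{lem:move} to three vertices, we let $U$ be the set of their common neighbors in $G$ outside $W$. Then $|U|\ge n-3n/1000-4m-2\ge n-n/150$. After each step the sum of the system will involve only edges of $G$, so all its matchings will be matchings of $G$.

\medskip\noindent{\bf Step 1.} \emph{We obtain a color that appears on $wy$ but not on $xz$.}

Apply Lemma \ref{lem:move} with $(z,w,x)$ in place of $(x,y,z)$ and any admissible $b$. Let $R$ consist of those $u\in U$ for which the matching containing $xu$ does not contain $wy$; this excludes at most $2m+1$ vertices. We obtain $u\in R$, and the sum changes by $zw+xu-xz-wu$. Now $zw$ is covered and $uw$ is uncovered, so the number of uncovered edges is the same as before. The edge $xu$ lies in exactly two matchings. One of them has not been changed and so does not contain $wy$. As $wy$ is repeated, some matching contains $wy$ but not $xu$.

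Add $u$ to $W$, rename it $z$, and denote the current system by $M$. Then $xz,wy$ are repeated, $zw,xv$ are uncovered, and there is a color $b$ with $wy\in M_b$ and $xz\notin M_b$.

\medskip\noindent{\bf Step 2.} \emph{We replace $z$ by a suitable vertex $q$.}

Let $qr$ be an edge of $G-W$ and let $c$ be its color in $M$. Call the ordered pair $(q,r)$ \emph{open} if $(w,y;q,r)$ is not blocked in the colors $b,c$ of $M$. The definition of being blocked shows that at least one of $(q,r)$ and $(r,q)$ is open.

Let $B$ be the set of vertices $q\notin W$ for which there are fewer than $n/3$ open pairs $(q,r)$. The graph $G[B]$ has at least $|B|(|B|-n/1000)/2$ edges, and each of them gives an open pair. It follows that $|B|\le2n/3+n/1000$.

Apply Lemma \ref{lem:move} with $(z,w,x)$ in place of $(x,y,z)$, the color $b$, and the set $R=U\setminus(B\cup\{M_b(x)\})$. This is possible since
$$|R|\ge n/3-n/150-n/1000-1\ge n/4.$$
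We obtain $q\in R$, and the sum changes by $zw+xq-xz-wq$. The matching $M_b$ is unchanged. The edge $xq$ is now repeated and does not belong to $M_b$. Add $q$ to $W$.

\medskip\noindent{\bf Step 3.} \emph{We replace $x$ by a vertex $r$ such that $(q,r)$ is open.}

Apply Lemma \ref{lem:move} with $(x,v,q)$ in place of $(x,y,z)$ and the color $b$. Let $R$ consist of those $r\in U$ such that $(q,r)$ is open, $r$ is adjacent to $y$, and the matching of $M$ containing $qr$ was not changed in Step 2. Since $q\notin B$,
$$|R|\ge n/3-n/150-n/1000-30\ge n/4.$$
We obtain $r\in R$, and the sum changes by $xv+qr-xq-vr$. If $c$ is the color of $qr$ in $M$, then the matchings of colors $b$ and $c$ are still $M_b$ and $M_c$.

\medskip\noindent{\bf Step 4.} \emph{We use the open pair.}

Since $(w,y;q,r)$ is not blocked in the colors $b,c$, Lemma \ref{lem:two}(a) allows us to change the sum by $wq+yr-wy-qr$.

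\medskip
The total change in Steps 2--4 is
$$zw+xv+yr-xz-wy-vr.$$
The edges $xz$ and $wy$ were repeated, so they remain covered. The edges $zw$ and $xv$ become covered, and only $vr$ can become uncovered. Thus the number of uncovered edges has decreased. At most $3\cdot30+2=92$ colors were changed in the four steps. This proves Claim \ref{cl:round} and the theorem.
\end{proof}

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:complete}}

We first treat graphs whose vertices come in pairs of twins, and then reduce the general case to this one.

In this section colorings need not be proper. For a $d$-edge coloring $h$ of a multigraph, let $d_c(v)$ be the number of edges of color $c$ at $v$. For $k=1,2$ put
$$\omega_k(h)=\sum_v\sum_c\max\{d_c(v)-k,0\}.$$
Thus $h$ is proper if and only if $\omega_1(h)=0$. We use Petersen's theorem in the following form: a multigraph of maximum degree at most $2k$ decomposes into $k$ subgraphs of maximum degree at most $2$.

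\begin{lemma}\label{lem:walk}
Let $h$ and $h^*$ be $d$-edge colorings of a $2d$-regular multigraph on at most $n$ vertices, with $\omega_2(h)=\omega_2(h^*)=0$. Then $h$ can be turned into $h^*$ by $O(dn^2)$ recolorings of single edges, in such a way that $\omega_2\le6$ throughout.
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. By induction on $d$, it is enough to reach, by $O(n^2)$ recolorings, a coloring with $\omega_2=0$ that has the same class of color $d$ as $h^*$.

The classes $F$ and $F^*$ of color $d$ under $h$ and $h^*$ are $2$-factors. Hence their symmetric difference decomposes into closed trails whose edges belong alternately to $F$ and $F^*$. We treat these trails one at a time. Let $e_1,\dots,e_{2l}$ be such a trail, with $e_1\in F$. To \emph{add} an edge means to give it the color $d$, and to \emph{remove} it means to give it another color, in a way described below. First add $e_2$. Then, for $i=2,\dots,l$, add $e_{2i}$ and afterwards remove $e_{2i-1}$. Finally remove $e_1$. Throughout this process the class of color $d$ has minimum degree at least $2$ and has at most two edges more than a $2$-factor. So it contributes at most $4$ to $\omega_2$, and at the end it is a $2$-factor again.

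It remains to describe the removal of an edge $e=uv$. Before and after each removal, every class other than the class of $d$ will have maximum degree at most $2$. The edges not colored $d$, together with $e$, form a multigraph of maximum degree at most $2d-2$. So there are colors $a,b<d$ with $d_a(u)\le1$ and $d_b(v)\le1$. If $a=b$, we color $e$ with $a$.

If $a\ne b$, then $e$ and the edges colored $a$ or $b$ form a multigraph of maximum degree at most $4$. By Petersen's theorem it can be colored with $a$ and $b$ so that both classes have maximum degree at most $2$. We pass to this coloring as follows. Consider the edges other than $e$ whose color has to change. At each vertex, pair as many edges changing from $a$ to $b$ as possible with edges changing from $b$ to $a$. These pairs link the edges into trails. Recolor the trails one after another, each edge by edge in its natural order, and recolor $e$ last.

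At any time there are at most two pairs in which exactly one edge has been recolored. If we disregard the effect of these pairs, then every value of $d_a$ or $d_b$ lies between its initial and final values, and so is at most $2$. Hence $a$ and $b$ contribute at most $2$ to $\omega_2$. A removal takes $O(n)$ recolorings, and there are $O(n)$ removals.
\end{proof}

Two non-adjacent vertices $p,p'$ are \emph{twins} if they have the same neighbors. An \emph{exchange at $p,p'$} swaps the colors of $pw$ and $p'w$ for one neighbor $w$. It does not change $d_c(v)$ for any $v\notin\{p,p'\}$.

\begin{lemma}\label{lem:twins}
Let $h$ be a $d$-edge coloring of a $d$-regular graph, and let $p,p'$ be twins with $d_c(p)\ge2$ and $d_c(p')=0$ for some color $c$. Then $\omega_1$ can be decreased by at most $d$ exchanges at $p,p'$, during which it never exceeds $\omega_1(h)$.
\end{lemma}

\begin{proof}
The contribution of a vertex to $\omega_1$ equals the number of colors missing at it. Form a directed multigraph on the colors, with an arc from $h(pw)$ to $h(p'w)$ for each neighbor $w$ of $p$. At a color $a$, the outdegree minus the indegree is $d_a(p)-d_a(p')$. This is positive at $c$, so there is a directed path from $c$ to a color $c^*$ with $d_{c^*}(p)<d_{c^*}(p')$. Perform the exchanges corresponding to its arcs, in order.

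When the path has reached a color $a$, the net effect is that $p$ has lost one edge of color $c$ and gained one of color $a$, while $p'$ has done the reverse. Now $c$ appears at both twins, and the only possible new missing color is $a$ at $p'$. So $\omega_1\le\omega_1(h)$. For $a=c^*$ the inequality is strict: if $p'$ loses its only edge of color $c^*$, then $c^*$ was missing at $p$ and now appears there.
\end{proof}

For a graph $\Gamma$, let $\Gamma[2]$ be obtained by replacing every vertex by a pair of twins, and every edge by the four edges between the corresponding pairs.

\begin{theorem}\label{th:twin}
Let $\Gamma$ be an edge-disjoint union of $1$-factors and $2$-factors. Suppose that $G=\Gamma[2]$ has order $n\ge10^5$ and degree $d\ge0.999n$. Then any two $1$-factorizations of $G$ are joined by a sequence of $O(n^4)$ $4000$-transformations.
\end{theorem}

\begin{proof}
Identify the two twins in each pair. This gives a $2d$-regular multigraph $\Lambda$, which is $\Gamma$ with every edge replaced by four parallel edges. A coloring $h$ of $G$ induces a coloring $\bar h$ of $\Lambda$. We do not distinguish between colorings of $\Lambda$ that differ by permuting parallel edges. With this convention, exchanges at a pair of twins do not change $\bar h$.

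Define a coloring $h^*$ of $\Lambda$ as follows. Each $2$-factor in the decomposition of $\Gamma$ receives four colors of its own, each used on one copy of each of its edges. Each $1$-factor receives two colors of its own, each used on two copies of each of its edges. This uses $d$ colors, and $\omega_2(h^*)=0$. Any two $1$-factorizations of $G$ that induce $h^*$ are $4$-equivalent, because each group of colors occupies the same subgraph of $G$ in both. So it suffices to transform an arbitrary $1$-factorization $f$ into one that induces $h^*$.

Call a coloring $h$ of $G$ \emph{balanced} if Lemma \ref{lem:twins} does not apply to any of our pairs, in either order. For a balanced coloring we have $\omega_1(h)=\omega_2(\bar h)$. Take the sequence from $\bar f$ to $h^*$ given by Lemma \ref{lem:walk}, and follow it in $G$, starting from the balanced coloring $f$. For each recoloring in $\Lambda$, recolor a corresponding edge of $G$. This increases $\omega_1$ by at most $2$, and so to at most $8$. Then apply Lemma \ref{lem:twins} until the coloring is balanced again.

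We obtain colorings $f=h_0,h_1,\dots,h_L$ of $G$, where $L=O(n^4)$ and $\omega_1(h_i)\le8$ for all $i$. Consecutive colorings differ in at most two colors, and $h_L$ is a $1$-factorization inducing $h^*$.

Each $h_i$ becomes proper after at most $8$ edges are uncolored. By Theorem \ref{th:repair}, there is a $1$-factorization $f_i$ that differs from $h_i$ in at most $8+200\cdot8=1608$ colors. We take $f_0=h_0$ and $f_L=h_L$. Then $f_i$ and $f_{i+1}$ differ in at most $2\cdot1608+2<4000$ colors.
\end{proof}

The next lemma allows us to prescribe color classes one at a time.

\begin{lemma}\label{lem:class}
Let $G$ be a $d$-regular graph of even order $n\ge10^5$ with $d-1\ge0.999n$, and let $P$ be a perfect matching of $G$. Every $1$-factorization of $G$ can be turned, by $O(n)$ $4000$-transformations, into one whose class of color $d$ is $P$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the given class of color $d$. Treat the cycles of the symmetric difference of $Q_0$ and $P$ one at a time. If $v_1v_2\dots v_{2l}$ is such a cycle and $v_1v_2\in P$, then for $i=1,\dots,l-1$ replace $v_{2l}v_{2i-1},v_{2i}v_{2i+1}$ by $v_{2i-1}v_{2i},v_{2l}v_{2i+1}$. This gives perfect matchings $Q_0,\dots,Q_L=P$ of the complete graph, with $L\le n/2$. Each of them has at most one edge outside $G$.

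If $Q_i\subseteq E(G)$, put $P_i=Q_i$. Otherwise let $uv$ be its edge outside $G$. Choose $st\in Q_i$ with $us,vt\in E(G)$, and obtain $P_i$ by replacing $uv,st$ by $us,vt$. Then $P_0=Q_0,P_1,\dots,P_L=P$ are perfect matchings of $G$, and $|P_i\setminus P_{i+1}|\le6$.

A $1$-factorization of $G-P_i$ colors all but at most $6$ edges of $G-P_{i+1}$. By Theorem \ref{th:repair}, changing at most $1200$ colors gives a $1$-factorization of $G-P_{i+1}$. Together with the replacement of $P_i$ by $P_{i+1}$, this is a $1201$-transformation in $G$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:complete}}]
If $n<10^5$, there are fewer than $10^5$ colors and there is nothing to prove. Let $n\ge10^5$ be even, and fix a perfect matching $P$. By Lemma \ref{lem:class}, we may assume that $P$ is the class of color $n-1$ in both colorings. We have $K_n-P=K_{n/2}[2]$, and $K_{n/2}$ decomposes into $2$-factors and at most one $1$-factor. So Theorem \ref{th:twin} applies.

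If $n$ is odd, then in a proper $n$-edge coloring of $K_n$ every color is missing at exactly one vertex, and every vertex misses exactly one color. Hence the coloring extends to a $1$-factorization of $K_{n+1}$. We apply the even case and restrict all colorings to $K_n$.
\end{proof}

For the general case we need two known results. A graph $H$ of order $n$ is a \emph{robust $(\nu,\tau)$-expander} if, for every vertex set $S$ with $\tau n\le|S|\le(1-\tau)n$, there are at least $|S|+\nu n$ vertices having at least $\nu n$ neighbors in $S$.

\medskip
\noindent{\bf Theorem C} \cite{KO}. For every $\alpha>0$ there is $\tau>0$ such that, for every $\nu>0$ and all sufficiently large $n$, the following holds. Every $k$-regular robust $(\nu,\tau)$-expander of order $n$, where $k\ge\alpha n$ is even, decomposes into Hamilton cycles.

\medskip
\noindent{\bf Theorem D} \cite{CKO}. A graph of order $N$ and minimum degree $\delta\ge N/2$ has a $k$-regular spanning subgraph for every even $k\le\big(\delta+\sqrt{N(2\delta-N)}\big)/2$.
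\medskip

\begin{proof}[{\bf Proof of Theorem \ref{th:main}}]
Put $p=10^{-4}$, and let $\tau$ be given by Theorem C for $\alpha=p/2$. We may assume that $\tau\le1/2$. Put $\nu=p\tau^2/100$ and $\varepsilon=\min\{p,\tau\}/100$, and let $n$ be large.

We first find a spanning subgraph $\Gamma[2]$ of $G$ that satisfies the assumptions of Theorem \ref{th:twin}, such that the remaining edges of $G$ decompose into perfect matchings.

Let $G'=G$ if $d$ is even, and otherwise let $G'$ be $G$ minus a perfect matching. Split the vertices arbitrarily into $N=n/2$ pairs. Let $\Gamma_0$ be the graph on these pairs in which two pairs are adjacent if $G'$ contains all four edges between them. Every vertex of $G'$ is non-adjacent to at most $2\varepsilon n$ vertices, itself included, so $\Gamma_0$ has minimum degree at least $(1-8\varepsilon)N$.

For vertex sets $A,B$ in a graph, let $e(A,B)$ be the number of ordered adjacent pairs in $A\times B$. In $\Gamma_0$ we have $e(A,B)\ge\tau^2N^2/8$ whenever $|A|,|B|\ge\tau N/2$. Keep each edge of $\Gamma_0$ independently with probability $p$. By Hoeffding's inequality and a union bound over the vertices and the at most $4^N$ choices of $A,B$, we obtain a subgraph $\Gamma_1$ in which all degrees lie between $pN/2$ and $2pN$, and
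\begin{equation}\label{eq:random}
e(A,B)\ge p\tau^2N^2/16\qquad\text{whenever } |A|,|B|\ge\tau N/2.
\end{equation}
The graph $\Gamma_0-E(\Gamma_1)$ has minimum degree at least $(1-3p)N$. By Theorem D it has a regular spanning subgraph $\Gamma$ of even degree at least $(1-5p)N$. By Petersen's theorem $\Gamma$ is a union of edge-disjoint $2$-factors, and $\Gamma[2]$ has degree at least $0.999n$.

The graph $H=G'-E(\Gamma[2])$ is regular of even degree. It contains $\Gamma_1[2]$, so its degree is at least $pn/2$. We check that it is a robust $(\nu,\tau)$-expander. Let $\tau n\le|S|\le(1-\tau)n$, and let $T$ be the set of vertices with fewer than $\nu n$ neighbors in $S$. Then $e(S,T)<\nu n^2$ in $H$. If $|T|\ge\tau n/2$, then each of $S$ and $T$ meets at least $\tau N/2$ pairs, and \eqref{eq:random} gives $e(S,T)\ge p\tau^2n^2/64>\nu n^2$, a contradiction. Hence $n-|T|\ge|S|+\nu n$, as required.

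By Theorem C, $H$ decomposes into Hamilton cycles. Since $n$ is even, it follows that $G-E(\Gamma[2])$ decomposes into perfect matchings $P_1,\dots,P_k$.

Now consider any $1$-factorization of $G$. Apply Lemma \ref{lem:class} to $G$ and $P_1$, then to $G-P_1$ and $P_2$, and so on. The degree condition holds each time, because the edges of $\Gamma[2]$ are never deleted. After $O(n^2)$ transformations, $P_i$ is the class of color $d+1-i$ for every $i$, and the other colors form a $1$-factorization of $\Gamma[2]$. By Theorem \ref{th:twin}, any two $1$-factorizations of $G$ of this form are joined by $O(n^4)$ $4000$-transformations. This completes the proof.
\end{proof}

\end{document}
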